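\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Ri}{{\bf R}}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{8pt}}
\newcommand{\eop}{\hfill$\Box$\par\bigskip}

\begin{document}

\begin{center}
{\Large\bf Uniqueness of diffusion and rough boundaries:}\\[2mm]
{\Large\bf an elementary proof}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega\subset\Ri^d$ be a domain with an Ahlfors $s$-regular boundary $\Gamma$, and let $h_0$ be a
diffusion form on $C_c^\infty(\Omega)$ whose bounded measurable coefficients are comparable, near $\Gamma$,
to the power $\delta\geq0$ of the distance to $\Gamma$.
Lehrb\"ack and Robinson proved that $h_0$ is Markov unique exactly when $\delta\geq 2+s-d$, provided that,
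for $s\geq d-1$, the domain is uniform near one boundary point.

We give a short self-contained proof. It uses no capacities, Hardy or Poincar\'e inequalities,
maximal functions or covering lemmas. The condition is shown to be necessary by integrating a test
function along curves issuing from the boundary and applying the Cauchy--Schwarz inequality once.
The proof also shows that uniformity is superfluous for $s=d-1$.
\end{abstract}

\section{Introduction}\label{S1}

A symmetric diffusion on a domain is in general not determined by its coefficients, since one must also
say what happens at the boundary. The ambiguity disappears if the diffusion slows down so much that the
boundary is never reached. The necessary amount of slowing depends on the size of the boundary, and the
exact relation was found by Lehrb\"ack and Robinson \cite{LR}.
Our purpose is to derive their theorem by elementary calculus.
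We begin by recalling its formulation in terms of quadratic forms.

Let $\Omega$ be a domain in $\Ri^d$ with non-empty boundary $\Gamma$.
Let $C=(c_{kl})$ be a real symmetric matrix of $L_\infty(\Omega)$-functions which is strictly positive.
As in \cite{LR} this is taken to mean that on each compact subset of $\Omega$ the matrix is bounded below,
almost everywhere, by a positive multiple of the identity.
For real $\varphi\in W^{1,2}_{\rm loc}(\Omega)$ write $E(\varphi)=\nabla\varphi\cdot C\,\nabla\varphi$, and define
\[
h_N(\varphi)=\int_\Omega E(\varphi)\;,\qquad
D(h_N)=\{\varphi\in W^{1,2}_{\rm loc}(\Omega):E(\varphi)+\varphi^2\in L_1(\Omega)\}\;.
\]
Let $h_0$ be the restriction of $h_N$ to $C_c^\infty(\Omega)$ and $h_D$ the closure of $h_0$.
Then $h_D$ and $h_N$ are the Dirichlet forms which describe absorption and reflection at $\Gamma$, and
Markov uniqueness of $h_0$ is the property $h_D=h_N$ (see \cite{FOT} \cite{RS} \cite{LR} for background).
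In other words it is the density of $C_c^\infty(\Omega)$ in $D(h_N)$ for the graph norm
$\|\varphi\|_{D(h_N)}=(h_N(\varphi)+\|\varphi\|_2^2)^{1/2}$.
We work directly with this density property.

Let $B(x\,;r)$ be the open Euclidean ball and $d_A$ the distance to the set $A$.
Set $\Omega_{z,r}=\Omega\cap B(z\,;r)$ and $\Gamma_{z,r}=\Gamma\cap B(z\,;r)$.
The theorem has three hypotheses.

First, the coefficients are degenerate of order $\delta\geq0$.
This means that to each bounded non-empty $A\subset\Gamma$ there correspond $a,b,r>0$ with
\begin{equation}
a\,d_\Gamma(x)^\delta I\leq C(x)\leq b\,d_\Gamma(x)^\delta I
\label{edeg}
\end{equation}
for almost all $x\in\Omega$ satisfying $d_A(x)<r$.

Secondly, $\Gamma$ is Ahlfors $s$-regular, i.e.\ it carries a Borel measure $\mu$ such that
\begin{equation}
c^{-1}r^s\leq\mu(B(y\,;r))\leq c\,r^s
\label{ereg}
\end{equation}
for $y\in\Gamma$ and $r>0$, where $c$ can be chosen uniformly for $y$ and $r$ in bounded sets.
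(In \cite{LR} these bounds are imposed on the restriction of $\mu$ to each set $\Gamma_{z,R}$.
That implies (\ref{ereg}) on taking $R$ large.)

Thirdly, for large $s$ one needs a local version of the uniformity condition of Martio and Sarvas \cite{MS}.
The set $\Omega_{z,R}$ is called $\Omega$-uniform, with constant $\sigma\geq1$, if any two of its points
$x,p$ are joined by a curve in $\Omega$, of length at most $\sigma|x-p|$, whose points $w$ all satisfy
\begin{equation}
\sigma\,d_\Gamma(w)\geq|w-x|\wedge|w-p|\;.
\label{euni}
\end{equation}
This property persists, with the same $\sigma$, when $R$ is decreased.

\begin{thm}\label{t1}
Assume that $\Gamma$ satisfies $(\ref{ereg})$ with $0<s<d$ and that $C$ satisfies $(\ref{edeg})$ with
$\delta\geq0$. If $s>d-1$ assume in addition that $\Omega_{z,R}$ is $\Omega$-uniform for some
$z\in\Gamma$ and $R>0$.

Then $h_D=h_N$ if and only if $\delta\geq 2+s-d$.
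\end{thm}

This is Theorem~1.1 of \cite{LR}, except that uniformity is assumed there for $s=d-1$ as well.

The sufficiency of the condition goes back to a logarithmic cut-off argument of Robinson and Sikora \cite{RS}.
We give a dyadic version of that argument which does not pass through the capacity of $\Gamma$.
The main difficulty is the necessity.
In \cite{LR} it is deduced from local forms of the weighted Hardy inequalities of \cite{KL} and \cite{Leh}.
These involve pointwise Hardy inequalities, the maximal theorem and estimates of the Hausdorff content of the
visual boundary. They are then combined with lower bounds on the volume of boundary layers, which for
$s<d-1$ rely on topological dimension theory.
Hardy inequalities are also central to Robinson's later work on the related problem of self-adjointness
\cite{Rob1} \cite{Rob2}.
An alternative is to distinguish $h_D$ from $h_N$ by a boundary trace, such as those constructed by
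Mal\'y \cite{Mal} and by David, Feneuil and Mayboroda \cite{DFM}.
But these constructions rest on doubling properties and Poincar\'e inequalities, and their hypotheses concern
the whole domain and not just the neighbourhood of one point.

Our observation is that much less is needed.
It is enough to find one ball $B$ and one bounded set $U\subset\Omega$ such that
\begin{equation}
\int_B|\varphi|\leq c\,\Big(\int_U E(\varphi)\Big)^{1/2}
\label{ekey}
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$, because a function equal to one near $B\cup U$ violates this
inequality. And (\ref{ekey}) follows, for all $s$, from a single computation.
It ends with the integral $\int_0^1dt\,t^{(s-d-\delta)/2}$, which is finite precisely when $\delta<2+s-d$.

The devices in the computation are not new.
Averaging over a cone of curves is the idea behind Sobolev's integral representation and
Reshetnyak's extension of it to John domains \cite{Res}.
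We use the curves $\gamma(t)+tv$ in the manner of \cite{ADM} and \cite{DD}.
Integrating an estimate along John curves against a measure on the boundary is also a basic step in the
proofs of Hardy inequalities and trace theorems (see \cite{KL} \cite{Mal}).
The simplification comes from applying these devices directly to (\ref{ekey}).
None of the cited results is used in the proof.

\section{Preliminaries}\label{S2}

In this section we draw one consequence from the regularity of $\Gamma$ and one from local uniformity.
The letter $c$ denotes positive constants whose value may change from line to line.
For $U\subset\Omega$ we set $U_r=\{x\in U:d_\Gamma(x)<r\}$.

The first lemma is a standard volume estimate (cf.\ \cite{Sal}, or \cite{LR}, Lemma~2.2).

\begin{lemma}\label{lvol}
Assume $(\ref{ereg})$. Let $U\subset\Omega$ be bounded and open and let $0\leq\alpha<d-s$. Then
\[
|U_r|\leq c\,r^{d-s}\qquad\mbox{and}\qquad\int_{U_r}d_\Gamma^{\,-\alpha}\leq c\,r^{d-s-\alpha}
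\]
for all $r>0$.
\end{lemma}
\proof
For the first bound we may suppose $r\leq1$.
The set $A=\{y\in\Gamma:d_U(y)<2\}$ is bounded, so $\mu(A)<\infty$.
If $x\in U_r$ then $B(x\,;2r)$ contains a ball of radius $r$ centred in $A$.
Hence, by (\ref{ereg}) and Fubini's theorem,
\[
r^s\,|U_r|\leq c\int_Udx\,\mu(B(x\,;2r))\leq c\int_Ad\mu(y)\,|B(y\,;2r)|\leq c\,r^d\;.
\]
Consequently the layer $2^{-k-1}r\leq d_\Gamma<2^{-k}r$ contributes at most $c\,(2^{-k}r)^{d-s-\alpha}$ to the
integral. Summation over $k\geq0$ gives the second bound.
\eop

The second lemma provides curves which move away from the boundary at a linear rate, i.e.\ John curves.
Their existence is well known for uniform domains (see \cite{MS} \cite{Vai}).
In the local setting we obtain them by repeatedly halving the distance to the boundary point.

\begin{lemma}\label{lcurve}
Let $z\in\Gamma$ and assume that $\Omega_{z,3\rho}$ is $\Omega$-uniform with constant $\sigma$.
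Let $x_0\in\Omega_{z,\rho}$ and $y\in\Gamma_{z,\rho}$.

Then there is a curve $\gamma\colon[0,1]\to\overline\Omega$, with Lipschitz constant at most $8\sigma\rho$,
such that $\gamma(0)=y$, $\gamma(1)=x_0$ and $d_\Gamma(\gamma(t))\geq t\,d_\Gamma(x_0)/(4\sigma^2)$ for all $t$.
\end{lemma}
\proof
Set $r_k=2^{-k}|x_0-y|$ and $m_k=2^{-k}d_\Gamma(x_0)$, so that $m_k\leq r_k<2^{1-k}\rho$.
Suppose $x_k\in\Omega$ satisfies
\[
|x_k-y|=r_k\qquad\mbox{and}\qquad d_\Gamma(x_k)\geq m_k/(2\sigma)\;,
\]
as is the case for $k=0$.
Choose $p\in\Omega$ with $|p-y|<r_k/4$. Then $x_k,p\in\Omega_{z,3\rho}$.
Follow the curve given by uniformity from $x_k$ towards $p$, and stop at the first point $x_{k+1}$ whose
distance from $y$ is $r_k/2$.
The resulting arc $\gamma_k$ has length at most $2\sigma r_k$.
Each of its points $w$ satisfies $|w-p|\geq r_k/4$, so (\ref{euni}) gives
\[
\sigma\,d_\Gamma(w)\geq|w-x_k|\wedge(m_k/4)\;.
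\]
Since $|x_{k+1}-x_k|\geq r_k/2$ it follows that $d_\Gamma(x_{k+1})\geq m_{k+1}/(2\sigma)$, and the construction
continues. For a general $w$ on $\gamma_k$ either $d_\Gamma(w)\geq m_k/(4\sigma)$ or
$|w-x_k|\leq\sigma\,d_\Gamma(w)$, and the latter implies $d_\Gamma(x_k)\leq2\sigma\,d_\Gamma(w)$.
In both cases $d_\Gamma(w)\geq m_k/(4\sigma^2)$.

Now let $\gamma$ traverse $\gamma_k$ from $x_{k+1}$ to $x_k$ at constant speed during the interval
$[2^{-k-1},2^{-k}]$, and set $\gamma(0)=y=\lim x_k$.
The speed is at most $2^{k+2}\sigma r_k<8\sigma\rho$, and $m_k\geq t\,d_\Gamma(x_0)$ on this interval.
\eop

\section{Markov uniqueness}\label{S3}

We now prove the two implications of Theorem~\ref{t1}, beginning with the cut-off argument.

\begin{prop}\label{psuff}
Assume $(\ref{edeg})$ and $(\ref{ereg})$ with $0<s<d$. If $\delta\geq2+s-d$ then $h_D=h_N$.
\end{prop}
\proof
Let $\varphi\in D(h_N)$. We must approximate $\varphi$ in the graph norm by functions in $C_c^\infty(\Omega)$.
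The truncations $(-n)\vee\varphi\wedge n$ converge to $\varphi$ by dominated convergence.
Since $C$ is bounded so do the products $\chi(\cdot/n)\,\varphi$, where $\chi\in C_c^\infty(\Ri^d)$ equals one near
the origin. Thus we may assume that $\varphi$ is bounded and vanishes outside $U=\Omega_{y,N}$ for some
$y\in\Gamma$ and $N>0$.
By (\ref{edeg}), with $A=\Gamma_{y,N+1}$, one has $C\leq b\,d_\Gamma^{\,\delta}I$ almost everywhere on $U_r$ for small $r$.

Set $\theta_k=0\vee(2-2^kd_\Gamma)\wedge1$.
Then $|\nabla\theta_k|\leq2^k$, and $\nabla\theta_k=0$ almost everywhere outside the layer
$2^{-k}<d_\Gamma<2^{1-k}$. Therefore Lemma~\ref{lvol} gives
\[
\int_UE(\theta_k)\leq c\,2^{-k\delta}\,2^{2k}\,2^{-k(d-s)}\leq c
\]
for all large $k$.
The layers are disjoint, so the averages $\eta_n=n^{-1}(\theta_{n+1}+\ldots+\theta_{2n})$ satisfy
$\int_UE(\eta_n)\leq c/n$ for large $n$.
Moreover, $0\leq\eta_n\leq1$ and $\eta_n\to0$ pointwise on $\Omega$. Hence
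\[
\|\eta_n\varphi\|_{D(h_N)}^2\leq\int_\Omega\eta_n^2\,\big(\varphi^2+2E(\varphi)\big)
+2\,\|\varphi\|_\infty^2\int_UE(\eta_n)\to0\;.
\]
But $\eta_n=1$ where $d_\Gamma\leq2^{-2n}$.
So $\varphi-\eta_n\varphi$ is a $W^{1,2}$-function with compact support in $\Omega$.
By mollification it is a limit of functions in $C_c^\infty(\Omega)$ in the $W^{1,2}$-norm and therefore, as $C$ is
bounded, in the graph norm.
\eop

The converse rests on the following proposition.

\begin{prop}\label{pnec}
Adopt the assumptions of Theorem~$\ref{t1}$ and suppose $\delta<2+s-d$.

Then there are a set $U=\Omega_{z,r}$, a ball $B\subset U$ and a $c>0$ such that $(\ref{ekey})$ holds for all
$\varphi\in C_c^\infty(\Omega)$.
\end{prop}
\proof
We first choose the curves, secondly integrate along them and thirdly average over their initial points.

\smallskip

\noindent{\bf Step 1.}\hspace{5pt}
If $s>d-1$ let $z,R,\sigma$ be given by the uniformity assumption.
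If $s\leq d-1$ take any $z\in\Gamma$ and set $R=\sigma=1$.
By (\ref{edeg}), with $A=\{z\}$, there is an $r\leq R$ such that $C\geq a\,d_\Gamma^{\,\delta}I$ almost everywhere
on $U=\Omega_{z,r}$.
Put $\rho=r/(10\sigma)$, fix $x_0\in\Omega_{z,\rho}$ and set
\[
L=9\sigma\rho\;,\qquad\varepsilon=d_\Gamma(x_0)/(8\sigma^2)\;,\qquad B=B(x_0\,;\varepsilon)\subset U\;.
\]
Join each $y\in\Gamma_{z,\rho}$ to $x_0$ by a curve $\gamma$.
If $s\leq d-1$ take the segment $\gamma(t)=y+t(x_0-y)$, which is allowed to leave $\Omega$.
If $s>d-1$ take the curve of Lemma~\ref{lcurve}, for which $d_\Gamma(\gamma(t))\geq2\varepsilon t$.
In both cases $\gamma$ has Lipschitz constant at most $8\sigma\rho\leq L-\varepsilon$, and
$B(y\,;L)\subset B(z\,;r)$. Hence for $0<t\leq1$
\begin{equation}
\Omega\cap B(\gamma(t)\,;\varepsilon t)\subset V_t\cap B(y\,;Lt)\;,\qquad\mbox{where}\quad
V_t=\begin{cases}U_{Lt}&\mbox{if }s\leq d-1\;,\\
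U_{Lt}\backslash U_{\varepsilon t}&\mbox{if }s>d-1\;.\end{cases}
\label{eincl}
\end{equation}
Moreover, Lemma~\ref{lvol} gives
\begin{equation}
\int_{V_t}d_\Gamma^{\,-\delta}\leq c\,t^{d-s-\delta}\;.
\label{eweight}
\end{equation}
Indeed if $s\leq d-1$ then $\delta<2+s-d\leq1\leq d-s$ and the second bound of the lemma applies.
If $s>d-1$ then $d_\Gamma\geq\varepsilon t$ on $V_t$ and the first bound suffices.

\smallskip

\noindent{\bf Step 2.}\hspace{5pt}
Let $\varphi\in C_c^\infty(\Omega)$, extended by zero to $\Ri^d$.
If $|v|<\varepsilon$ the curve $t\mapsto\gamma(t)+tv$ runs from $y$ to $x_0+v$ with speed at most $L$.
Since $\varphi(y)=0$,
\[
|\varphi(x_0+v)|\leq L\int_0^1dt\,|(\nabla\varphi)(\gamma(t)+tv)|\;.
\]
Integrate over $|v|<\varepsilon$ and substitute $x=\gamma(t)+tv$.
As $\nabla\varphi$ vanishes outside $\Omega$ it follows from (\ref{eincl}) that
\begin{equation}
\int_B|\varphi|\leq L\int_0^1dt\,t^{-d}\int_{V_t\cap B(y;Lt)}|\nabla\varphi|
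\label{eone}
\end{equation}
for every $y\in\Gamma_{z,\rho}$.
The curve no longer appears, so it need not be chosen measurably in~$y$.

\smallskip

\noindent{\bf Step 3.}\hspace{5pt}
Integrate (\ref{eone}) over $y\in\Gamma_{z,\rho}$ with respect to $\mu$.
By (\ref{ereg}) one has $\mu(\Gamma_{z,\rho})>0$.
Further, if $x\in V_t$ then $B(x\,;Lt)$ lies in a ball of radius $2Lt$ centred at a point of $\Gamma$ nearest to $x$.
So the set of $y$ with $x\in B(y\,;Lt)$ has measure at most $c\,t^s$.
Therefore Fubini's theorem, the Cauchy--Schwarz inequality and (\ref{eweight}) yield
\begin{align*}
\int_B|\varphi|&\leq c\int_0^1dt\,t^{s-d}\int_{V_t}|\nabla\varphi|\\
&\leq c\,\Big(\int_Ud_\Gamma^{\,\delta}\,|\nabla\varphi|^2\Big)^{1/2}
\int_0^1dt\,t^{s-d}\Big(\int_{V_t}d_\Gamma^{\,-\delta}\Big)^{1/2}\\
&\leq c\,\Big(\int_UE(\varphi)\Big)^{1/2}\int_0^1dt\,t^{(s-d-\delta)/2}\;.
\end{align*}
The constants are independent of $\varphi$, and the last integral is finite because $\delta<2+s-d$.
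\eop

\noindent{\bf Proof of Theorem~\ref{t1}}\hspace{8pt}
If $\delta\geq2+s-d$ then $h_D=h_N$ by Proposition~\ref{psuff}.
If $\delta<2+s-d$ let $B\subset U=\Omega_{z,r}$ be as in Proposition~\ref{pnec}.
Both sides of (\ref{ekey}) are continuous in the graph norm, so the inequality holds throughout $D(h_D)$.
Choose $\chi\in C_c^\infty(\Ri^d)$ with $\chi=1$ on $B(z\,;r)$.
Its restriction to $\Omega$ belongs to $D(h_N)$.
But for this function the left side of (\ref{ekey}) is $|B|>0$ and the right side is zero.
Hence $h_D\neq h_N$.
\eop

\section{General boundaries}\label{S4}

We conclude with two comments on boundaries which have no point of uniformity.
Neither is needed for Theorem~\ref{t1}.

First, if $s=d-1$ the theorem places no restriction on the shape of an Ahlfors regular boundary.
For example, let $\Omega$ be the complement in $\Ri^2$ of a closed line segment.
No set $\Omega_{z,R}$ with $z\in\Gamma$ is $\Omega$-uniform, since nearby points on opposite sides of the slit
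cannot be joined by short curves. Nevertheless $h_0$ is Markov unique if and only if $\delta\geq1$.
This agrees with the comment on locally separating boundaries at the end of Section~4 of \cite{LR}.

Secondly, if $s>d-1$ uniformity served only to supply John curves from a set of positive measure.
One may assume this instead, and thereby cover all bounded John domains with Ahlfors regular boundary.

\begin{cor}\label{cjohn}
Assume $(\ref{edeg})$ and $(\ref{ereg})$ with $0<s<d$.
Suppose there are $x_0\in\Omega$, $\varepsilon,M>0$ and a Borel set $A\subset\Gamma$ with $\mu(A)>0$ such that
for each $y\in A$ there is an $M$-Lipschitz curve $\gamma\colon[0,1]\to\overline\Omega$ with $\gamma(0)=y$,
$\gamma(1)=x_0$ and $d_\Gamma(\gamma(t))\geq2\varepsilon t$.

Then $h_D=h_N$ if and only if $\delta\geq2+s-d$.
\end{cor}
\proof
Proposition~\ref{psuff} gives the sufficiency.
Suppose $\delta<2+s-d$.
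Set $L=M+\varepsilon$, $B=B(x_0\,;\varepsilon)$ and $U=\Omega_{z,3L}$ with $z\in A$.
A bound $C\geq a\,d_\Gamma^{\,\delta}I$ holds almost everywhere on $U$, by (\ref{edeg}) near $\Gamma$ and by
strict positivity elsewhere.
Then (\ref{eincl}) and (\ref{eweight}) are valid for $y\in A$ with $V_t=U_{Lt}\backslash U_{\varepsilon t}$.
Steps~2 and~3, with $A$ in place of $\Gamma_{z,\rho}$, give (\ref{ekey}), and $h_D\neq h_N$ follows as before.
\eop

\begin{thebibliography}{Rob2}

\bibitem[ADM]{ADM}
{\sc Acosta, G., Dur\'an, R.~G., {\rm and} Muschietti, M.~A.},
Solutions of the divergence operator on John domains.
{\em Adv. Math.} {\bf 206} (2006), 373--401.

\bibitem[DFM]{DFM}
{\sc David, G., Feneuil, J., {\rm and} Mayboroda, S.},
Elliptic theory in domains with boundaries of mixed dimension. arXiv:2003.09037.

\bibitem[DrD]{DD}
{\sc Drelichman, I., {\rm and} Dur\'an, R.~G.},
Improved Poincar\'e inequalities with weights.
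{\em J. Math. Anal. Appl.} {\bf 347} (2008), 286--293. arXiv:0711.3399.

\bibitem[FOT]{FOT}
{\sc Fukushima, M., Oshima, Y., {\rm and} Takeda, M.},
{\em Dirichlet forms and symmetric Markov processes}. Walter de Gruyter, Berlin, 1994.

\bibitem[KoL]{KL}
{\sc Koskela, P., {\rm and} Lehrb\"ack, J.},
Weighted pointwise Hardy inequalities.
{\em J. London Math. Soc.} {\bf 79} (2009), 757--779.

\bibitem[Leh]{Leh}
{\sc Lehrb\"ack, J.},
Weighted Hardy inequalities beyond Lipschitz domains.
{\em Proc. Amer. Math. Soc.} {\bf 142} (2014), 1705--1715.

\bibitem[LeR]{LR}
{\sc Lehrb\"ack, J., {\rm and} Robinson, D.~W.},
Uniqueness of diffusion on domains with rough boundaries.
{\em Nonlinear Anal.} {\bf 131} (2016), 60--80.
Our references are to the version of April 2015, arXiv:1504.00127.

\bibitem[Mal]{Mal}
{\sc Mal\'y, L.},
Trace and extension theorems for Sobolev-type functions in metric spaces. arXiv:1704.06344.

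\bibitem[MaS]{MS}
{\sc Martio, O., {\rm and} Sarvas, J.},
Injectivity theorems in plane and space.
{\em Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 4} (1979), 383--401.

\bibitem[Res]{Res}
{\sc Reshetnyak, Yu.~G.},
Integral representations of differentiable functions in domains with nonsmooth boundary.
{\em Siberian Math. J.} {\bf 21} (1980), 833--839.

\bibitem[Rob1]{Rob1}
{\sc Robinson, D.~W.},
On self-adjointness of symmetric diffusion operators. arXiv:1911.03018.

\bibitem[Rob2]{Rob2}
{\sc Robinson, D.~W.},
The weighted Hardy inequality and self-adjointness of symmetric diffusion operators. arXiv:2006.13403.

\bibitem[RoS]{RS}
{\sc Robinson, D.~W., {\rm and} Sikora, A.},
Markov uniqueness of degenerate elliptic operators.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 10} (2011), 683--710.

\bibitem[Sal]{Sal}
{\sc Salli, A.},
On the Minkowski dimension of strongly porous fractal sets in $\Ri^n$.
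{\em Proc. London Math. Soc.} {\bf 62} (1991), 353--372.

\bibitem[V\"ai]{Vai}
{\sc V\"ais\"al\"a, J.},
Uniform domains.
{\em Tohoku Math. J.} {\bf 40} (1988), 101--118.

\end{thebibliography}

\end{document}
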